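# On Certificates, Divergence, and the Value of Recursive Concurrent Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Single-exit recursive concurrent games are zero-sum stochastic games with simultaneous moves, played on the call stack of a recursive program. We study them with payoffs of both signs for plays that stop, and with weak parity conditions for plays that diverge. Reachability, safety and Everett's recursive payoffs are special cases. We prove that the value of every such game can be computed to any precision, although finite-horizon and discounted values may converge to wrong limits. To do so, we introduce certificates built from inductive and strictly inductive semialgebraic functions, and show that arbitrarily tight certificates always exist. No assumption on expected runtimes is needed.

## I. Introduction

Recursive concurrent stochastic games [2] model probabilistic programs whose control is shared by two opponents acting simultaneously. If procedures may have many exits, then even one-player termination values cannot be approximated [3]. Attention has therefore centred on *single-exit* games, which are equivalent to games on stateless pushdown automata (BPA).

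For termination, single-exit games are well understood. Their values solve a finite system of equations and can be compared with a threshold in PSPACE [2]. Other objectives are harder, because the best action may depend on the entire stack. Almost-sure reachability is decidable for one player [4] and for turn-based games [5]. Quantitative reachability was left open in [5], and reachability in concurrent games was left open in [2].

The central obstacle is that the unknowns are *functions*. The value of a procedure call depends on the value of its continuation, and sequential calls compose. One obtains a functional equation $F=\Phi(F)$ with many solutions. When payoffs have both signs, the value need be neither the least solution nor the greatest.

**Our Contributions.** We build on the certificates of Winkler and Katoen [1] for probabilistic pushdown automata. There, an inductive vector bounds a least fixed point from above. A *strictly* inductive vector also makes the fixed point below it unique, and so enables bounds from the other side. Strictly inductive vectors exist exactly when conditional expected runtimes are finite. We carry these ideas over to functional equations and dispense with the runtime assumption (see Table 1).

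> **Contribution 1.** We give sound and complete certificates for upper and lower bounds on the value of single-exit recursive concurrent games (Theorems 1 and 3). Stopping payoffs may have either sign, and the payoff for divergence may depend on where the program diverges.

> **Contribution 2.** The value of these games can be computed to any precision (Theorem 4). In particular, this settles the approximation problem for reachability and safety in single-exit recursive concurrent games.

The weak parity conditions cover requirements such as "the main loop runs forever, and every procedure it calls returns". We obtain no bound on the running time.

| Rule | Data | Verification condition | Certified upper bound |
|---|---|---|---|
| Unfolding | none | none | $\Phi(B)$ |
| Induction | $P$, at least the divergence payoff | $\Phi(\min(B,P))\le P$ | $P$ |
| Sliding | a path $P^s$, $0<s\le1$ | $B\le P^1$ and $\Phi(\min(B,P^s))\prec P^s$ | $\min(B,\inf_sP^s)$ |

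*Table 1. The main rules. $B$ is a previously certified upper bound, and $\prec$ means strict inequality everywhere. The rules for lower bounds are mirror images.*

**Proof techniques.** We compare the best certified upper bound $U$ with a strictly concave distortion of the best certified lower bound $L$, and reduce the distortion until the two touch. Concavity lets us improve one of the bounds, unless both are the identity near the contact. The delicate case is a contact close to the identity. It is handled by a dichotomy (Theorem 2): either one player has a strictly better inductive bound, or the other has a path of strictly inductive bounds. This is a second-order counterpart of the non-singularity criterion in [1].

**Related work.** Without a stack, our games include Everett's recursive games [8], whose values can be computed exactly [11]. Everett's own characterization uses inequalities that must be strict on one side of the divergence payoff. Reachability is also understood for *branching* games [6], [7]. As those papers explain, their results do not transfer to recursive games, since branching values are still described by finitely many numbers. The same limitation applies to recent improvements in deciding the theory of the reals [19]. One-counter termination values are approximated in [12]. Functional equations for probabilistic recursion, with sound but incomplete upper bounds, appear in [13].

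Several of our devices have precedents. The sliding method comes from elliptic equations [15], where concave changes of the unknown are also a standard tool. Puiseux expansions were brought to stochastic games in [10]. Paths of strict supersolutions occur in small-gain theorems [16]. Lemma 5 is related to the deflation of end components in finite games [14].

**Paper outline.** Section II gives examples and Section III fixes notation. Section IV introduces the certificates. Section V proves the dichotomy, and Section VI applies it to procedures that pass their continuation value through unchanged. Section VII proves completeness, Section VIII derives the algorithm, and Section IX concludes.

## II. Illustrative Example

Let $N$ be a symbol that returns at once. At symbol $X$, player Max chooses between the call $X\to XN$ and a fair coin. The coin either stops the game with payoff $1$ or returns. Emptying the stack pays $-1$, and divergence pays $0$.

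Every strategy yields expected payoff $0$. However, Max can postpone the loss. After $k$ calls, the gain arrives at time $2k+O(1)$ and the loss at time $3k+O(1)$. The finite-horizon values therefore tend to $1/2$, and the discounted values tend to $\max_{0\le t\le1}(t^2-t^3)/2=2/27$. In finite games, by contrast, discounted values converge to the value [9].

**Induction (Section IV).** Write $F_X(x)$ for the value when emptying the stack pays $x\in[-1,1]$. The function $P(x)=(1+x)/2$ is nowhere below the divergence payoff, and
$$\max\{P(F_N(x)),\,(1+x)/2\}\le P(x).$$
This certifies $F_X\le P$. The check uses the *exact* bound $F_N(x)\le x$. An error in that bound would be incurred once for every copy of $N$ on the stack.

**Sliding (Sections V and VI).** Now let $N$ either return or become $NN$, each with probability $1/2$. Its expected runtime is infinite. Induction cannot prove $F_N(x)\le x$ for $x<0$, as this bound lies below the divergence payoff. But $P^s(x)=x+s(2-x)$ satisfies
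$$\tfrac12P^s(P^s(x))+\tfrac12x=P^s(x)-\tfrac12s^2(2-x)<P^s(x).$$
So $F_N$ cannot touch any $P^s$ from below. Since $F_N\le P^1$, it lies below every $P^s$, and hence below the identity.

**Concurrency.** Let both players show a coin. Two heads pay $1$, two tails return, and a mismatch pays $0$. For $x\ge0$ the value is $x/(1+x)$. Thus value functions can be nonlinear and tangent to the identity, which is why a first-order analysis does not suffice.

## III. Preliminaries

### A. Games

Let $I=[-1,1]$.

**Definition 1 (Games).** A game has a finite set $\Gamma$ of stack symbols. Each symbol $X$ is one of the following:

- a *return*;
- a *sink*, with a rational payoff $r_X\in I$;
- a *call* $X\to YZ$, with successors $Y$ and $Z$;
- a *choice*, with finite action sets for Max and Min and a rational distribution $p_X(\cdot\mid a,a')$ on $\Gamma$ for each pair of actions. Its successors are the symbols that can receive positive probability.

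Each symbol has a *rank* in $\{0,\dots,k\}$, and ranks never increase from a symbol to a successor. Each rank $i$ has a rational *divergence payoff* $q_i\in I$.

A configuration is a word over $\Gamma$, with the top symbol on the left. In one step, a return is removed, a call is replaced by its two successors, and a choice is replaced by a symbol drawn according to the simultaneously chosen actions. Strategies may use history and randomization.

Fix an *exit payoff* $x\in I$. A play pays Max $r_X$ if a sink $X$ comes to the top, and $x$ if the stack becomes empty. Otherwise it pays $q_i$, where $i$ is the largest rank that appears on top infinitely often. This payoff is bounded and Borel, so the game from configuration $\alpha$ has a value $F_\alpha(x)$ [17].

Single-exit games in the sense of [2] have this form: take one symbol per vertex, with exits as returns. Everett's payoffs are the case of a single rank with $q_0=0$.

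The *mirror game* swaps the players and negates all payoffs. Its value functions are $x\mapsto-F_\alpha(-x)$.

### B. The Functional Equation

For a choice $X$ and $u\in\mathbb R^\Gamma$, let $\mathrm{val}_X(u)$ be the value of the matrix game with entries $\sum_Yp_X(Y\mid a,a')u_Y$. This function is continuous, semialgebraic and monotone, and
$$\mathrm{val}_X(bu+c\mathbf 1)=b\,\mathrm{val}_X(u)+c\qquad(b\ge0,\ c\in\mathbb R).\tag{1}$$

A *family* $G=(G_X)_{X\in\Gamma}$ consists of nondecreasing functions $I\to I$. We extend them to $\mathbb R$ by constants on both sides. For $\alpha=X_1\cdots X_n$, put $G_\alpha=G_{X_1}\circ\dots\circ G_{X_n}$. Define the monotone operator
$$\Phi(G)_X(x)=\begin{cases}x&\text{for a return},\\ r_X&\text{for a sink},\\ G_Y(G_Z(x))&\text{for a call }X\to YZ,\\ \mathrm{val}_X(G(x))&\text{for a choice}.\end{cases}$$
Families are compared pointwise on $I$, and $\prec$ denotes strict inequality in every component and at every point. For $x\le x'$ in $I$, let
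$$\varphi_{x,x'}(u)=u+(x'-x)\big(1-\tfrac12|u-x|\big).$$
This is continuous and nondecreasing in $u$.

**Lemma 1.** *We have $F_{\alpha\beta}=F_\alpha\circ F_\beta$ and $F=\Phi(F)$. For $x\le x'$ in $I$,*
$$F_X(x)\le F_X(x')\le\varphi_{x,x'}(F_X(x)).\tag{2}$$

*Proof.* Either player can play almost optimally for $\alpha$ with exit payoff $F_\beta(x)$, and switch to an almost optimal strategy for $\beta$ once $\alpha$ is removed. This gives the first claim and the equation for calls. For a choice, an optimal mixed action is followed by an almost optimal strategy. Returns and sinks are immediate.

For fixed strategies, the expected payoff is $g(x)=a+tx$, where $t$ is the probability of emptying the stack and $|a|\le1-t$. Hence $|g(x)-x|\le2(1-t)$, so $g$ satisfies (2). Both inequalities are preserved by suprema and infima. ∎

### C. Semialgebraic Functions

We use the following standard facts [18].

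- First-order definitions over $\mathbb R$ preserve semialgebraicity, and first-order sentences with rational coefficients are decidable.
- Every semialgebraic family of nonempty sets has a semialgebraic choice function.
- Let $v:(0,1]\to[0,\infty)$ be semialgebraic with $v(t)\to0$ as $t\to0$. Near $0$, either $v$ vanishes identically, or $v$ is positive and continuously differentiable and $tv'(t)/v(t)$ tends to a finite positive limit. This follows from the Puiseux expansion of $v$.

## IV. Certifying Upper and Lower Bounds

A *bound* is a semialgebraic family. For a bound $B$, let
$$B^\flat_X(x')=\inf_{-1\le x\le x'}\varphi_{x,x'}(B_X(x)).$$
Then $-1\le B^\flat\le B$. Moreover $B^\flat$ is a bound, because $\varphi_{x,x'}(u)$ is nondecreasing in $x'$ and is at least $u$ for $u\in I$.

**Definition 2 (Certificates).** The *certified upper bounds* are generated by four rules, in which $B$ and $B'$ are already certified.

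- **(C1)** The constant family $1$ is certified.
- **(C2)** The families $\min(B,B')$, $\Phi(B)$ and $B^\flat$ are certified.
- **(C3, induction)** Let $P$ be a bound and $i$ a rank. Suppose $P_X\ge q_i$ for symbols of rank $i$, and $P_X=1$ for all others. If $\Phi(\min(B,P))\le P$, then $P$ is certified.
- **(C4, sliding)** Let $P^s_X(x)\in[-1,\infty)$ be continuous and semialgebraic in $(s,x)\in(0,1]\times I$, and nondecreasing in $x$. If $B\le P^1$ and $\Phi(\min(B,P^s))\prec P^s$ for all $s$, then $\min(B,\inf_sP^s)$ is certified.

A *certificate* is a finite derivation by these rules. A family $A$ is a *certified lower bound* if $x\mapsto-A(-x)$ is a certified upper bound in the mirror game.

**Theorem 1 (Soundness).** *Certified upper bounds lie above $F$, and certified lower bounds lie below $F$.*

*Proof.* By symmetry we consider upper bounds, and use induction on the derivation. Rule (C1) is trivial, and (C2) follows from Lemma 1.

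For (C3), let $G=\min(F,P)$, so that $\Phi(G)\le P$. Fix a starting symbol $X_0$ of rank $i$, an exit payoff $x$, and $\varepsilon>0$. Min plays in rounds $n=1,2,\dots$. Suppose round $n$ starts in configuration $X\beta$. Put $y=G_\beta(x)$ and $M_n=G_X(y)$.

- If $G_X(y)<F_X(y)$, the round is *short*. Then $X$ has rank $i$ and $M_n=P_X(y)\ge q_i$. The round consists of one step. At a choice, Min plays optimally in the matrix game for $G(y)$.
- Otherwise the round is *long*. Min plays $\varepsilon2^{-n}$-optimally for $X$ with exit payoff $y$, until $X$ is removed.

If the play stops, or a long round lasts forever, let all later $M_n$ equal the payoff of the play. In either kind of round, the conditional expectation of $M_{n+1}$ is at most $M_n+\varepsilon2^{-n}$. So the bounded sequence $M_n$ converges almost surely, and $\mathbb E[\lim M_n]\le G_{X_0}(x)+\varepsilon$.

A play with infinitely many rounds has infinitely many short ones, since each completed long round shortens the stack. No rank above $i$ occurs, so such a play pays $q_i\le\lim M_n$. Every other play pays exactly $\lim M_n$. Hence $F_{X_0}(x)\le P_{X_0}(x)+\varepsilon$.

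For (C4), the set of $s$ with $F\le P^s$ contains $1$ and is closed in $(0,1]$. For $s$ in this set,
$$F=\Phi(F)\le\Phi(\min(B,P^s))\prec P^s.$$
By continuity and compactness of $I$, the set is also open. It is therefore all of $(0,1]$. ∎

Let $U$ be the pointwise infimum of the certified upper bounds, and $L$ the pointwise supremum of the certified lower bounds.

**Lemma 2.**

(a) *$L\le F\le U$, $\ U\le\Phi(U)$, and $\Phi(L)\le L$.*

(b) *Each $U_X$ and $L_X$ is nondecreasing and 1-Lipschitz. If it has slope $1$ on a nondegenerate interval, it is the identity there.*

(c) *Any finitely many true inequalities $U_X(x)<r$ are satisfied by a single certified upper bound. If $B_X(x)\le x+e$, then $B^\flat_X(x')\le x'+e$ for all $x'\ge x$. The mirror statements hold for lower bounds.*

*Proof.* Part (c) follows from (C2). For certified $B$ we have $U_X(x')\le\varphi_{x,x'}(B_X(x))$. Taking the infimum shows that $U$ satisfies (2), which gives (b). Also $U\le\Phi(B)$, and by (b) and (c) we can bring $\Phi(B)_X(x)$ arbitrarily close to $\Phi(U)_X(x)$. With Theorem 1 and symmetry, this gives (a). ∎

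## V. Strict Bounds Near the Identity

This section is independent of games. We write functions near the identity as $z\mapsto z-y_X(z)$. The composition of two such functions is
$$z\mapsto z-y_Z(z)-y_Y(z-y_Z(z)).$$

Let $D$ be a finite set whose elements are classified as returns, calls with both successors in $D$, and choices. For each choice $X$, let $H_X:\mathbb R^D\to\mathbb R$ be continuous, semialgebraic and monotone, with $H_X(0)\ge0$. Define
$$\Psi(y)_X(z)=\begin{cases}0&\text{for a return},\\ y_Z(z)+y_Y(z-y_Z(z))&\text{for a call }X\to YZ,\\ H_X(y(z))&\text{for a choice}.\end{cases}$$
Call $y$ *admissible* if it is semialgebraic and nonnegative, and every $z-y_X(z)$ is nondecreasing.

**Theorem 2 (Seed or barrier).** *For every $R\ge1$, at least one of the following exists.*

(a) *A **seed**: an admissible $y$ on some interval $[0,z_0]$, with $y(0)=0$ and $y\le\Psi(y)$, that has a component which is positive on $(0,z_0]$.*

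(b) *A **barrier**: admissible $y^s:[0,R]\to(0,1)^D$ for $0<s\le1$, jointly continuous and semialgebraic, with $\Psi(y^s)\prec y^s$ on $[1,R]$ and $y^s\to0$ as $s\to0$.*

*Proof.* For $\Lambda\ge1$, let $K_\Lambda=[0,\frac1{2\Lambda}]^D$. For $v\in K_\Lambda$, define $\Psi_\Lambda(v)_X$ to be
$$0,\qquad v_Y+v_Z-\Lambda v_Yv_Z,\qquad\text{or}\qquad H_X(v),$$
for a return, call or choice respectively. This map is continuous, monotone and nonnegative on $K_\Lambda$.

*Case 1: for every $\Lambda$, some nonzero $v\in K_\Lambda$ satisfies $v\le\Psi_\Lambda(v)$.*

Choose such a vector $v(\Lambda)$ semialgebraically. Put $y(z)=v(z^{-2})$ and $y(0)=0$, so that $y_X(z)\le z^2/2$. On a small interval $(0,z_0]$, each component either vanishes or is positive with
$$0\le zy_X'(z)/y_X(z)\le C,$$
for a constant $C\ge1$. At least one component is positive. Shrink $z_0$ so that $z_0\le1/C$. Then $y_X'\le1$, so $y$ is admissible.

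For a call, with $y_Y$ and $y_Z$ evaluated at $z$ unless shown otherwise,
$$y_Y(z-y_Z)\ \ge\ y_Y\,(1-y_Z/z)^C\ \ge\ y_Y\,(1-Cy_Z/z)\ \ge\ y_Y\,(1-z^{-2}y_Z).$$
Hence $\Psi(y)(z)\ge\Psi_{z^{-2}}(y(z))\ge y(z)$. At $z=0$ the inequality follows from $H_X(0)\ge0$. So $y$ is a seed.

*Case 2: for some $\Lambda$, the only $v\in K_\Lambda$ with $v\le\Psi_\Lambda(v)$ is $0$.*

For $\delta>0$, let $v(\delta)$ be the greatest fixed point in $K_\Lambda$ of the monotone map
$$v\mapsto\min\big(\tfrac1{2\Lambda}\mathbf 1,\ \Psi_\Lambda(v)+\delta\mathbf 1\big).$$
It is semialgebraic and nondecreasing in $\delta$. Its limit as $\delta\to0$ satisfies $v\le\Psi_\Lambda(v)$, so the limit is $0$. Thus there are $\delta_0>0$ and $0<C_1<C_2$ such that, on $(0,\delta_0]$,
$$v(\delta)=\Psi_\Lambda(v(\delta))+\delta\mathbf 1\qquad\text{and}\qquad C_1\le\delta v_X'(\delta)/v_X(\delta)\le C_2.$$

Choose an integer $N\ge2\Lambda(R+1)/C_1$. Then choose $\delta_1\in(0,\delta_0]$ with $C_2Nv_X(\delta_1)\le1$ for all $X$. Put
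$$y^s(z)=v\Big(s\,\delta_1\big(\tfrac{z+1}{R+1}\big)^N\Big).$$
The logarithmic derivative of $y^s_X$ in $z$ lies between $2\Lambda$ and $C_2N$. The upper estimate gives $(y^s_X)'\le1$, so $y^s$ is admissible.

For a call and $z\in[1,R]$, the lower estimate gives
$$y^s_Y(z-y^s_Z)\ \le\ y^s_Y\,e^{-2\Lambda y^s_Z}\ \le\ y^s_Y\,(1-\Lambda y^s_Z),$$
where we used $\Lambda y^s_Z\le1/2$. Hence $\Psi(y^s)(z)\le\Psi_\Lambda(y^s(z))\prec y^s(z)$. So $y^s$ is a barrier. ∎

## VI. Certifying Neutrality

We call a symbol *neutral* where its value function is the identity. Section II showed that neutrality must be certified exactly. We first set up the comparison between $U$ and $L$.

**Definition 3 (Gauges).** A *gauge* is a differentiable, increasing, strictly concave bijection $h:\mathbb R\to\mathbb R$ with $h(w)>w$ on $I$. It is *valid* if
$$U_X(h(w))\le h(L_X(w))\qquad\text{for all }X\in\Gamma,\ w\in\mathbb R.\tag{3}$$

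Since $U$ and $L$ are extended by constants, it suffices to check (3) for $w\in I$.

Fix a valid gauge $h$, and let $J=[h^{-1}(-1),1]\supseteq I$. A *level* is a pair $(m,\ell)\in I^2$ with $\ell=h(m)$. Given a level, put $b=h'(m)>0$ and
$$T_X=\{w\in J: L_X(w)=m,\ U_X(h(w))=\ell\},\qquad D=\{X:m\in T_X\}.$$
The sets $T_X$ are compact. For sinks and returns, Lemma 2(a) gives $U_X=L_X=F_X$. So a sink has $T_X=\emptyset$, and a return has $T_X=\{m\}$.

By (3) and strict concavity, for $w\in J$,
$$U_X(h(w))-\ell\le b\,(L_X(w)-m),\quad\text{with equality if and only if }w\in T_X.\tag{4}$$
For a call $X\to YZ$ and $w\in T_X$, Lemma 2(a) and (3) give
$$\ell\le U_Y(U_Z(h(w)))\le U_Y(h(L_Z(w)))\le h(L_Y(L_Z(w)))\le\ell.\tag{5}$$
Equality therefore holds throughout, and $L_Z(w)\in T_Y$.

This setting is symmetric. In the mirror game, $w\mapsto-h^{-1}(-w)$ is a valid gauge and $(-\ell,-m)$ is a level. The sets $T_X$ become $-h(T_X)$, and $D$ is unchanged. Since $m<\ell$, for any given rank $i$ we have $\ell>q_i$ or $-m>-q_i$. So in proving a symmetric statement we may assume $\ell>q_i$.

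Let $D_i$ consist of the members of $D$ of rank at most $i$. The level is *$i$-closed* if both successors of every call in $D_i$ belong to $D_i$.

**Lemma 3 (Exact neutrality).** *At an $i$-closed level there are $\varepsilon>0$, a certified upper bound $B$ and a certified lower bound $A$ such that, for all $X\in D_i$,*
$$B_X(x)\le x\ \text{ for }x\ge\ell-\varepsilon,\qquad A_X(w)\ge w\ \text{ for }w\le m+\varepsilon.$$

*Proof.* We use induction on $i$ and assume $\ell>q_i$. Symbols of rank above $i$ do not occur in the equations of rank $i$, so we ignore them and write $D$ for $D_i$. Call a member of $D$ *new* if it has rank $i$, and *old* otherwise. By induction, the claim holds for the old symbols with some $\varepsilon^\circ,B^\circ,A^\circ$.

For $Y\notin D$, inequality (4) is strict at $w=m$. Fix $e_Y$ with
$$U_Y(\ell)-\ell<e_Y<b\,(L_Y(m)-m).\tag{6}$$
We apply Section V to $D$ with $R=1+2b$, treating old symbols as returns. For a new choice $X$, let
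$$H_X(v)=-\mathrm{val}_X(u),\qquad\text{where }u_Y=-v_Y\text{ for }Y\in D\text{ and }u_Y=e_Y\text{ otherwise}.$$
For $v=0$ we have $u\le b(L(m)-m\mathbf 1)$. By (1) and Lemma 2(a), $H_X(0)\ge b\,(m-\Phi(L)_X(m))\ge0$.

*Step 1: upper bounds.* Let $y$ be admissible on $[0,z_0]$, with $y(0)=0$ and $y\le\Psi(y)$. Choose $c<\ell$ so close to $\ell$ that
$$c\ge\max(q_i,\ \ell-z_0,\ \ell-\varepsilon^\circ)\qquad\text{and}\qquad U_Y(\ell)<c+e_Y\ \text{ for }Y\notin D.$$
Take a certified $B\le B^\circ$ with $B_Y(\ell)\le c+e_Y$ for $Y\notin D$.

For $X\in D$, the function $Q_X(x)=x-y_X(x-c)$ is a nondecreasing map of $[c,\ell]$ into itself. For new $X$, let $P_X$ equal $Q_X$ on $[c,\ell]$, equal $c$ to the left, and equal $1$ to the right. Let all other components of $P$ be $1$. Put $G=\min(B,P)$.

Old symbols have $y_Y=0$. So for $x\in[c,\ell]$,
$$G_Y(x)\le Q_Y(x)\quad(Y\in D),\qquad G_Y(x)\le x+e_Y\quad(Y\notin D).$$
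For every new $X$ it follows that
$$\Phi(G)_X(x)\le x-\Psi(y)_X(x-c)\le P_X(x).$$
For a call, the middle expression is $Q_Y(Q_Z(x))$. For a choice, use (1). For a return, it is $x$. By monotonicity, $\Phi(G)_X\le P_X$ also holds to the left of $c$. Thus (C3) certifies $P$.

Taking $y=0$ and passing to $G^\flat$ proves the upper half of the lemma. A seed would give $U_X(\ell)\le P_X(\ell)<\ell$ for some $X\in D$, contrary to the definition of $D$. By Theorem 2, there is a barrier $y^s$.

*Step 2: lower bounds.* The map $z(w)=1+b(w+1)$ sends $I$ onto $[1,R]$. For $X\in D$ and $z(w)\in[0,R]$, put
$$Q^s_X(w)=w-y^s_X(z(w))/b.$$
This is nondecreasing in $w$. Let $\sigma>0$ be the minimum of $y^1_X(z)/b$ over all $X$ and $z$.

By continuity and (6), some $w_1\in(m,1]$ with $w_1\le m+\varepsilon^\circ$ satisfies
$$L_X(w_1)>w_1-\sigma\quad(X\in D),\qquad L_Y(w_1)>w_1+e_Y/b\quad(Y\notin D).$$
Lemma 2(c) provides a certified lower bound $A\ge A^\circ$ such that, for all $w\in[-1,w_1]$,
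$$A_X(w)\ge w-\sigma\quad(X\in D),\qquad A_Y(w)\ge w+e_Y/b\quad(Y\notin D).$$

For new $X$, let $P^s_X(w)=Q^s_X(\min(w,w_1))$. Let all other components be $-2$. Then $A\ge P^1$. Put $G=\max(A,P^s)$.

For every $Y\in D$ we have $G_Y(w)\ge Q^s_Y(w)$ whenever $w\le w_1$ and the right side is defined. For old $Y$ this follows from $A\ge A^\circ$, and for $w<-1$ it is trivial. As in Step 1, for new $X$ and $w\in[-1,w_1]$,
$$\Phi(G)_X(w)\ge w-\Psi(y^s)_X(z(w))/b>P^s_X(w).$$
The strict inequality extends to $w>w_1$ by monotonicity, and it is trivial for the other components. The mirror image of (C4) now certifies $\max(A,\sup_sP^s)$. Since $y^s\to0$, this proves the lower half. ∎

The next lemma converts (3), which concerns an infimum, into an inequality attained by a certificate.

**Lemma 4 (Room for rounding).** *For all $Z\in\Gamma$, $w\in J$ and $\rho>0$, some certified upper bound satisfies*
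$$B_Z(h(w)+\rho)\le h(L_Z(w))+\rho.$$

*Proof.* Put $x=h(w)$. We have
$$U_Z(x+\rho)\le U_Z(x)+\rho\le h(L_Z(w))+\rho.$$
If either inequality is strict, Lemma 2(c) applies. Otherwise, Lemma 2(b) shows that $U_Z$ is the identity on $[x,x+\rho]$, and then $L_Z(w)=w$.

For $m\in[w,h^{-1}(x+\rho)]$ we get $L_Z(m)\le m$ by the Lipschitz property, and $L_Z(m)\ge m$ by (3). So $Z$ belongs to the set $D$ of each level $(m,h(m))$ in this range.

The fixed points of a 1-Lipschitz function form an interval. Hence $D$ is constant for $m$ in some nondegenerate subinterval $M$. Let $X\to Y'Z'$ be a call in $D$. By (5), $L_{Y'}\circ L_{Z'}$ is the identity on $M$, and $U_{Y'}\circ U_{Z'}$ is the identity on $h(M)$. The inner functions must then have slope $1$, so they are the identity by Lemma 2(b). The same follows for the outer functions. Thus $Y',Z'\in D$.

These levels are therefore $k$-closed. Lemma 3 gives $B_Z(x+\rho)\le x+\rho$, as required. ∎

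## VII. Completeness of Certificates

We now show that contact in (3) can occur only where Lemma 3 applies.

**Lemma 5 (Contacts are neutral).** *For a valid gauge, every level is $k$-closed and satisfies $T_X\subseteq\{m\}$ for all $X$.*

*Proof.* We show by induction on $i$ that the level is $i$-closed and that $T_X\subseteq\{m\}$ for symbols of rank at most $i$. Assume $\ell>q_i$.

Let $S$ be the set of symbols of rank at most $i$ with $T_X\ne\emptyset$, and put $\beta_X=\max T_X$. For $\rho>0$, define
$$c=\ell-\rho,\qquad\theta_X=\begin{cases}c&\text{if }\beta_X=m,\\ h(\beta_X)+\rho&\text{otherwise}.\end{cases}$$
We take $\rho$ small enough for finitely many requirements, none of which depends on the bound $B$ chosen below. The first two are that $c\ge q_i$, and that $\beta_X\le\beta_Y$ implies $\theta_X\le\theta_Y$.

By Lemmas 4 and 2, there is a certified $B$ such that, for all $X\in S$ and $Z\in\Gamma$,
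$$B_Z(\theta_X)\le h(L_Z(\beta_X))+\rho,\qquad B_Z(\theta_X)\le U_Z(h(\beta_X))+2\rho.\tag{7}$$
Members $X$ of $S$ of rank below $i$ have $\theta_X=c$ by induction. By Lemma 3, for small $\rho$ we may also require $B_X(c)\le c$ for them.

For $X\in S$ of rank $i$, let $P_X(x)=c$ when $x\le\theta_X$. Let $P$ be $1$ everywhere else, and put $G=\min(B,P)$. Then
$$G_Y(x)\le c\qquad\text{whenever }Y\in S\text{ and }x\le\theta_Y.\tag{8}$$
We verify the premise of (C3). By monotonicity, it suffices to show $\Phi(G)_X(\theta_X)\le c$ for $X\in S$ of rank $i$. No sink lies in $S$, and a return has $\theta_X=c$. Two cases remain.

*$X$ is a choice.* We claim that every successor $Y$ satisfies
$$G_Y(\theta_X)-c\le b\,(L_Y(\beta_X)-m).$$
If $\beta_X\in T_Y$, the right side is $0$ and $\theta_X\le\theta_Y$, so (8) applies. Otherwise (4) is strict at $\beta_X$. By (7), the left side is at most $U_Y(h(\beta_X))-\ell+3\rho$, so the claim holds for small $\rho$. By (1) and Lemma 2(a),
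$$\Phi(G)_X(\theta_X)-c\le b\,(\Phi(L)_X(\beta_X)-m)\le0.$$

*$X\to YZ$ is a call.* By (5), $Y\in S$ and $L_Z(\beta_X)\le\beta_Y$. By (8), it suffices to show $G_Z(\theta_X)\le\theta_Y$.

- If $\beta_Y\ne m$, this follows from the first inequality in (7).
- If $\beta_Y=m$, then $\theta_Y=c$ and $U_Z(h(\beta_X))\le h(L_Z(\beta_X))\le\ell$.
  - If $U_Z(h(\beta_X))<\ell$, the second inequality in (7) gives $G_Z(\theta_X)\le c$ for small $\rho$.
  - Otherwise $\beta_X\in T_Z$. Then $\theta_X\le\theta_Z$, and (8) gives $G_Z(\theta_X)\le c$.

Thus $P$ is certified, and $U_X(\theta_X)\le c$ for all $X\in S$.

If $\beta_X\ne m$, then $U_X(\theta_X)\ge U_X(h(\beta_X))=\ell$, a contradiction. So $\beta_X=m$ and $U_X(c)\le c$. By the Lipschitz property,
$$U_X(x)<\ell\qquad\text{for all }X\in S\text{ and }x<\ell.\tag{9}$$
Hence $T_X=\{m\}$ for $X\in S$.

Finally, let $X\to YZ$ be a call in $D_i$. By (5), $L_Z(m)\in T_Y$, so $Y\in D_i$ and $L_Z(m)=m$. Also $U_Y(U_Z(\ell))=\ell$, so (9) forces $U_Z(\ell)\ge\ell$. The reverse inequality is (3). Thus $Z\in D_i$. ∎

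**Theorem 3 (Completeness).** *For every game, $U=L=F$.*

*Proof.* Fix $\lambda\in(0,1)$. For $t\in[0,2]$, the function
$$h_t(w)=w+\lambda\big(2-\sqrt{1+w^2}\big)+t$$
is a gauge. The set of $t$ for which $h_t$ is valid is closed. It contains $2$, because $h_2\ge1$ on $I$. We show that it is also open in $[0,2]$.

Let $h_t$ be valid, and fix $X\in\Gamma$ and $w\in I$. By compactness, it suffices to prove (3) for $X$ at all pairs $(w',t')$ near $(w,t)$. If (3) is strict at $(w,t)$, this follows by continuity.

Otherwise, $m=L_X(w)$ and $\ell=U_X(h_t(w))$ form a level with $w\in T_X$. By Lemma 5, $w=m$ and the level is $k$-closed. By Lemma 3, $U_X(x)\le x$ near $\ell$ and $L_X(w')\ge w'$ near $m$. Therefore
$$U_X(h_{t'}(w'))\le h_{t'}(w')\le h_{t'}(L_X(w'))$$
for all nearby $(w',t')$.

Since $[0,2]$ is connected, $h_0$ is valid. Thus for $w\in I$,
$$U_X(w)\le U_X(h_0(w))\le h_0(L_X(w))\le L_X(w)+\lambda.$$
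Let $\lambda\to0$ and use Lemma 2(a). ∎

## VIII. Computing the Value

**Theorem 4 (Approximation).** *There is an algorithm that, given a game, a configuration $\alpha$, a rational exit payoff $x\in I$ and a rational $\varepsilon>0$, computes rationals $r<r'$ with*
$$r<F_\alpha(x)<r'\qquad\text{and}\qquad r'-r\le\varepsilon.$$

*Proof.* By adding calls and a return of the largest rank if necessary, we may assume that $\alpha$ is a single symbol $X$.

The *shape* of a certificate is its list of rule applications, together with the formulas that define its functions, with their real coefficients replaced by variables. Shapes can be enumerated. All conditions in Definition 2 are first-order, including continuity and monotonicity. So for a given shape and rational $r'$, we can decide whether some coefficients yield a certified upper bound $B$ with $B_X(x)<r'$. The same holds for lower bounds.

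Enumerate pairs of shapes and rationals $r<r'$ with $r'-r\le\varepsilon$, until both an upper and a lower certificate are found. The answer is correct by Theorem 1, and the search terminates by Theorem 3. ∎

**Corollary 1 (Reachability and safety).** *In single-exit recursive concurrent games, the value of reaching, or of avoiding, a regular set of configurations can be computed to any precision.*

*Proof.* Take a deterministic automaton for the target set that reads the stack from the bottom. Label each stack symbol with the state reached just below it. The rules can maintain these labels, and a nonempty configuration is a target exactly when its labelled top symbol says so.

Turn those symbols into sinks with payoff $1$, and let divergence pay $0$. Let the exit payoff be $1$ if the empty stack is a target, and $0$ otherwise. Theorem 4 now gives the reachability value. Safety follows by exchanging the players. ∎

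## IX. Conclusions and Open Questions

The value of a single-exit recursive concurrent game can be enclosed arbitrarily tightly by finite, checkable certificates, and is therefore computable. The result allows payoffs of both signs and weak parity conditions. Concurrency enters the proof only through property (1) and the fact that matrix-game values are continuous, monotone and semialgebraic. Infinite expected runtimes are handled by the dichotomy between seeds and barriers.

The argument does not decide exact comparisons with a threshold, and it gives no bound on the size of certificates. Finding such a bound, and with it the complexity of approximation, is the most immediate open question. Another is whether general Büchi and parity objectives admit complete certificates. Our induction rule relies on ranks that never increase along calls, so it does not cover them.
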